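\documentclass[reqno,oneside,12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\Mod}{{\sf Mod}}
\newcommand{\YD}{{\sf YD}}
\newcommand{\Zz}{\mathcal{Z}}
\newcommand{\Id}{\mathrm{id}}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\triangleright}
\newcommand{\ra}{\triangleleft}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Yetter-Drinfeld modules as a relative center]{Generalized Yetter-Drinfeld modules as a relative center: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ and $K$ be bialgebras over a commutative ring, $A$ an $(H,K)$-bicomodule algebra and $C$ a $(K,H)$-bimodule coalgebra. Aziz and Vercruysse identified the lax center of ${}_A\Mod$ relative to the functor $C\ot_H-$ with the category of generalized Yetter-Drinfeld modules. We give a short proof of their theorem, in which each axiom of the center is evaluated once, on a unit element, and no converse is left to verify. The same proof applies to any linear op-monoidal functor, co-continuous or not. We also show that the theorem needs a unit condition on the half-braidings, and we determine the center obtained without this condition.
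\end{abstract}

\maketitle

\section{Introduction}

A {\em Yetter-Drinfeld module} (YD module) over a bialgebra $H$ carries both an action and a coaction of $H$. The coaction is a way of recording a half-braiding on the underlying module, so that YD modules form the {\em lax center} of the monoidal category of $H$-modules. This goes back to Drinfeld and Majid \cite{Majid}; see \cite[XIII.5]{Kassel} for a textbook account and \cite{Schauenburg} for bialgebroids.

Caenepeel, Militaru and Zhu \cite{CMZ} allowed the action to come from a bicomodule algebra $A$, and the coaction from a bimodule coalgebra $C$. Their {\em generalized Yetter-Drinfeld modules} include the anti-Yetter-Drinfeld modules of Hopf cyclic cohomology. Descriptions as a center were found in special cases in \cite{HKS} and \cite{LWY}. The general case is the main theorem of Aziz and Vercruysse \cite[Theorem 4.3]{AV}: generalized YD modules form the lax center of ${}_A\Mod$ relative to the op-monoidal functor $C\ot_H-$.

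The proof in \cite{AV} has two halves. The first builds a coaction from a half-braiding, by way of an auxiliary $A$-linear map on the free module $A\ot M$, and obtains coassociativity from a commutative diagram. The second builds a half-braiding from a coaction and checks the heptagon condition by a new computation. A further computation, given in \cite[Lemma 4.12]{AV}, shows that this half-braiding is $A$-linear. The argument closest to ours is that of Agore, Caenepeel and Militaru \cite[Proposition 2.3]{ACM} for the center of a category of bimodules. They evaluate the axioms on the generator of a free bimodule, and then treat the converse as a separate verification.

In this note we prove the theorem in a single pass, see Theorem~\ref{th:main}. That a half-braiding is determined by its value on $1_H$ is a classical instance of the Yoneda lemma. It is the starting point of \cite{AV} as well, and we claim no novelty for it. The simplification comes from applying the same fact to the {\em axioms}. Each of them is an equality of natural transformations, and is therefore {\em equivalent} to its value on unit elements. These values are the axioms of a generalized YD module, exactly as they are usually written. The auxiliary map, the diagram and both computations for the converse are no longer needed.

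The last section, on which the proof does not depend, draws two consequences. Co-continuity of the functor plays no role (Corollary~\ref{co:linear}). Furthermore, counitality of the coaction corresponds to the usual unit condition on a lax half-braiding. This condition is not listed in \cite[Definition 3.1]{AV}, but it has to be understood there: without it the center acquires an extra factor ${}_A\Mod$ (Proposition~\ref{pr:unit}).

\section{Yetter-Drinfeld data and relative centers}

\subsection{Generalized Yetter-Drinfeld modules}
The base ring $k$ is an arbitrary commutative ring, and $\ot$ means $\ot_k$. We assume no flatness, finiteness or antipode, and we suppress the associativity and unit constraints of $\Mod_k$.

Fix a {\em YD datum} $(H,K,A,C)$. Thus $H$ and $K$ are bialgebras, $A$ is an $(H,K)$-bicomodule algebra, whose coactions we write as $a\mapsto a_{[-1]}\ot a_{[0]}$ and $a\mapsto a_{[0]}\ot a_{[1]}$, and $C$ is a $(K,H)$-bimodule coalgebra, on which $K$ acts by $\la$ and $H$ by $\ra$.

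\begin{definition}[{\cite[Section 4.4]{CMZ}}]
The category ${}_A\YD^C(H,K)$ has as objects the left $A$-modules $M$ with a coassociative and counital $k$-linear map $\rho:M\to M\ot C$, $\rho(m)=m_{[0]}\ot m_{[1]}$, such that
\begin{equation}\label{eq:YD}
(a_{[0]}m)_{[0]}\ot (a_{[0]}m)_{[1]}\ra a_{[-1]}=a_{[0]}m_{[0]}\ot a_{[1]}\la m_{[1]}
\end{equation}
for $a\in A$ and $m\in M$. Its morphisms are the $A$-linear $C$-colinear maps.
\end{definition}

\subsection{The lax center relative to $E$}
For $V\in{}_H\Mod$, $M\in{}_A\Mod$ and $X\in{}_K\Mod$, the formulas
\[
a\cdot(v\ot m)=a_{[-1]}v\ot a_{[0]}m,\qquad a\cdot(m\ot x)=a_{[0]}m\ot a_{[1]}x
\]
define $A$-actions on $V\ot M$ and $M\ot X$. They make ${}_A\Mod$ an $({}_H\Mod,{}_K\Mod)$-biactegory. Let $E:{}_H\Mod\to{}_K\Mod$ be an op-monoidal functor, with structure maps $\psi_{V,W}:E(V\ot W)\to EV\ot EW$ and $\psi_0:Ek\to k$.

\begin{definition}\label{de:center}
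An object of the {\em lax $E$-center} $\Zz^w_E({}_A\Mod)$ is a left $A$-module $M$ with a {\em half-braiding}. This is a family of $k$-linear maps $\beta_V:V\ot M\to M\ot EV$, natural in $V\in{}_H\Mod$, such that for all $a\in A$ and $V,W\in{}_H\Mod$
\begin{align}
\beta_V\circ(a\cdot-)&=(a\cdot-)\circ\beta_V,\tag{Z1}\label{Z1}\\
(\Id_M\ot\psi_{V,W})\circ\beta_{V\ot W}&=(\beta_V\ot\Id_{EW})\circ(\Id_V\ot\beta_W),\tag{Z2}\label{Z2}\\
(\Id_M\ot\psi_0)\circ\beta_k&=\Id_M.\tag{Z3}\label{Z3}
\end{align}
A morphism $(M,\beta)\to(M',\beta')$ is an $A$-linear map $f:M\to M'$ such that for all $V$
\begin{equation}
(f\ot\Id_{EV})\circ\beta_V=\beta'_V\circ(\Id_V\ot f).\tag{Z4}\label{Z4}
\end{equation}
\end{definition}

Condition \eqref{Z1} says that $\beta_V$ is a morphism in ${}_A\Mod$, and \eqref{Z2} is the heptagon condition of \cite{AV}. Condition \eqref{Z3} is the unit condition, as in the ordinary lax center \cite[Section 1.1]{ACM}; we return to it in Section~\ref{se:unit}.

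The functor attached to our YD datum is $E=C\ot_H-$, with
\[
\psi_{V,W}(c\ot_H(v\ot w))=(c_{(1)}\ot_Hv)\ot(c_{(2)}\ot_Hw),\qquad \psi_0(c\ot_H1_k)=\epsilon_C(c).
\]

\section{The relative center by evaluation at the unit}

\subsection{Natural families}
For an element $v$ of a left $H$-module $V$, let $\hat v:H\to V$ be the $H$-linear map $h\mapsto hv$. Our only tool is the following form of the Yoneda lemma, which we need for $n=1,2$.

\begin{lemma}\label{le:yoneda}
Let $M$ be a $k$-module and $F:({}_H\Mod)^n\to\Mod_k$ a functor. Every natural family of $k$-linear maps $\theta:V_1\ot\cdots\ot V_n\ot M\to F(V_1,\dots,V_n)$ satisfies
\[
\theta(v_1\ot\cdots\ot v_n\ot m)=F(\hat v_1,\dots,\hat v_n)\big(\theta(1_H\ot\cdots\ot1_H\ot m)\big).
\]
Hence two such families are equal as soon as they agree on the elements $1_H\ot\cdots\ot1_H\ot m$.
\end{lemma}

\begin{proof}
Apply naturality to the maps $\hat v_i$, which send $1_H$ to $v_i$.
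\end{proof}

Now take $E=C\ot_H-$ and identify the $K$-module $EH$ with $C$, so that $E\hat v(c)=c\ot_Hv$. Choosing for $v$ the elements $h\in H$, $1_H\ot1_H\in H\ot H$ and $1_k\in k$, we recover three structure maps of $C$:
\begin{equation}\label{eq:three}
E\hat h=-\ra h,\qquad \psi_{H,H}\circ E(\widehat{1_H\ot1_H})=\Delta_C,\qquad \psi_0\circ E(\widehat{1_k})=\epsilon_C.
\end{equation}

\subsection{The isomorphism of categories}

\begin{theorem}\label{th:main}
For every YD datum $(H,K,A,C)$ there is an isomorphism of categories
\[
\Zz^w_{C\ot_H-}({}_A\Mod)\cong{}_A\YD^C(H,K)
\]
that leaves the underlying $A$-modules and maps unchanged.
\end{theorem}

\begin{proof}
Let $M$ be a left $A$-module. Any $k$-linear map $\rho:M\to M\ot C$, $\rho(m)=m_{[0]}\ot m_{[1]}$, defines a natural family of $k$-linear maps
\begin{equation}\label{eq:beta}
\beta_V:V\ot M\to M\ot EV,\qquad \beta_V(v\ot m)=m_{[0]}\ot E\hat v(m_{[1]}),
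\end{equation}
and $\beta_H(1_H\ot m)=\rho(m)$. By Lemma~\ref{le:yoneda}, every natural family is of this form. So $\rho\leftrightarrow\beta$ is a bijection, before any axiom is imposed.

Both sides of \eqref{Z1}, \eqref{Z2} and \eqref{Z4} are natural in $V$ and $W$, being composites of natural maps. (The action of a fixed $a\in A$ on $V\ot M$ and on $M\ot EV$ is natural because $g\ot\Id_M$ and $\Id_M\ot Eg$ are $A$-linear for every $H$-linear $g$.) By Lemma~\ref{le:yoneda}, each of these conditions holds if and only if it holds on the elements listed below, for all $m\in M$. The same is trivially true of \eqref{Z3}. By \eqref{eq:beta} and \eqref{eq:three}, the conditions then read
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{lr@{\;=\;}l}
\text{\eqref{Z1} on }1_H\ot m: & (a_{[0]}m)_{[0]}\ot(a_{[0]}m)_{[1]}\ra a_{[-1]} & a_{[0]}m_{[0]}\ot a_{[1]}\la m_{[1]},\\
\text{\eqref{Z2} on }1_H\ot1_H\ot m: & m_{[0]}\ot\Delta_C(m_{[1]}) & \rho(m_{[0]})\ot m_{[1]},\\
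\text{\eqref{Z3} on }1_k\ot m: & m_{[0]}\,\epsilon_C(m_{[1]}) & m,\\
\text{\eqref{Z4} on }1_H\ot m: & f(m_{[0]})\ot m_{[1]} & \rho'(f(m)).
\end{array}
\]
Here the first three left-hand sides come from \eqref{eq:beta} with $v=a_{[-1]}$, $v=1_H\ot1_H$ and $v=1_k$. The other entries use only $\beta_H(1_H\ot-)=\rho$ and $\beta'_H(1_H\ot-)=\rho'$.

The four lines are the compatibility \eqref{eq:YD}, coassociativity, counitality, and colinearity of $f$. Thus $\rho\leftrightarrow\beta$ matches the objects of the two categories, and the morphisms between corresponding objects are the same maps.
\end{proof}

\section{Two consequences of the proof}

\subsection{Functors that are not co-continuous}
The proof used only that $E$ is a $k$-linear op-monoidal functor with $EH=C$ satisfying \eqref{eq:three}. These identities can also serve as a definition.

\begin{corollary}\label{co:linear}
Let $E:{}_H\Mod\to{}_K\Mod$ be any $k$-linear op-monoidal functor. Then \eqref{eq:three} makes the left $K$-module $C:=EH$ a $(K,H)$-bimodule coalgebra, and
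\[
\Zz^w_E({}_A\Mod)\cong{}_A\YD^{C}(H,K).
\]
\end{corollary}

\begin{proof}
The maps $E\hat h$ are $K$-linear and depend $k$-linearly on $h$. Since $\widehat{gh}=\hat h\circ\hat g$ and $\widehat{1_H}=\Id_H$, they make $C$ a $(K,H)$-bimodule. The maps $\widehat{1_H\ot1_H}=\Delta_H$ and $\widehat{1_k}=\epsilon_H$ make $H$ a coalgebra in ${}_H\Mod$. Op-monoidal functors preserve coalgebras, so $(C,\Delta_C,\epsilon_C)$ is a coalgebra in ${}_K\Mod$. Applying $E$ to
\[
\Delta_H\circ\hat h=(\widehat{h_{(1)}}\ot\widehat{h_{(2)}})\circ\Delta_H,\qquad \epsilon_H\circ\hat h=\epsilon_H(h)\,\epsilon_H
\]
and using the naturality of $\psi$, we see that $\Delta_C$ and $\epsilon_C$ are also right $H$-linear.

Formula \eqref{eq:beta} is $k$-linear in $v$ because $E$ is $k$-linear. It is natural because $g\circ\hat v=\widehat{g(v)}$ for every $H$-linear $g$. The proof of Theorem~\ref{th:main} therefore applies unchanged.
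\end{proof}

\begin{example}
Let $k=H=K=A=\mathbb Z$, and let $EV$ be the quotient of $V$ by its torsion subgroup. As $EV\ot EW$ is torsion-free, the projections induce an op-monoidal structure on $E$. This functor does not preserve the cokernel of $2:\mathbb Z\to\mathbb Z$, so it is not of the form $C\ot_H-$. Since $E\mathbb Z=\mathbb Z$, its lax center is nevertheless the category of abelian groups.
\end{example}

\subsection{The unit condition}\label{se:unit}
Let $E=C\ot_H-$, and let $\widetilde\Zz$ be the category obtained by omitting \eqref{Z3} from Definition~\ref{de:center}. This is the literal reading of \cite[Definition 3.1]{AV}.

\begin{proposition}\label{pr:unit}
The category $\widetilde\Zz$ is isomorphic to the category of generalized YD modules whose coaction is not required to be counital. It is equivalent to ${}_A\YD^C(H,K)\times{}_A\Mod$.
\end{proposition}

\begin{proof}
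The four equivalences in the proof of Theorem~\ref{th:main} are independent of each other, which gives the first claim.

For $(M,\beta)$ in $\widetilde\Zz$, the map $e=(\Id_M\ot\epsilon_C)\circ\rho=(\Id_M\ot\psi_0)\circ\beta_k$ is $A$-linear. Applying $\epsilon_C$ to either copy of $C$ in the coassociativity law gives
\[
(e\ot\Id_C)\circ\rho=\rho=\rho\circ e,
\]
and hence $e^2=e$. So $M=eM\oplus\ker e$, where $\rho$ restricts to a counital coaction on $eM$ and vanishes on $\ker e$. Colinear maps commute with $e$, and so respect this decomposition. Finally, any $A$-module with the zero coaction is an object of $\widetilde\Zz$, and any $A$-linear map between two such objects is colinear. Therefore the direct sum is an equivalence ${}_A\YD^C(H,K)\times{}_A\Mod\to\widetilde\Zz$.
\end{proof}

\begin{remark}
If $H=K=A=C=k$ is a field, then $\widetilde\Zz$ has two isomorphism classes of simple objects, while ${}_A\YD^C(H,K)$ has one. So Theorem~\ref{th:main} fails if \eqref{Z3} is dropped and counitality is kept. The strong center is not affected: $\beta_k$ vanishes on $\ker e$, so if $\beta_k$ is invertible then $e=\Id_M$, which is \eqref{Z3}.
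\end{remark}

\end{document}
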